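# A short proof of modified scattering for the Vlasov–Poisson system with a perfectly conducting wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Pausader and Suzuki proved global existence, optimal decay and modified scattering for small solutions of the Vlasov–Poisson system in a class of smooth convex domains with an absorbing, perfectly conducting wall. We give a short, self-contained proof. One elementary estimate for Coulomb-type kernels yields existence, uniqueness, the sharp decay and the limit of the field. No derivative of the distribution function is estimated globally in time. The proof also covers the right-angled corner, which was left open.

## 1. Introduction

### 1.1. The theorem

Let $D\subsetneq\mathbb R^3$ be open and convex with $0\in\partial D$, and let $\lambda<0$. The incoming boundary is
$$\Sigma=\{(x,v)\in\partial D\times\mathbb R^3:\ x+sv\in D\text{ for some }s>0\}.$$
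For a $C^1$ wall with inward normal $\mathbf n$, this is the set $\{\mathbf n\cdot v>0\}$. On $Q=[0,\infty)\times D\times\mathbb R^3$ we consider
$$
\begin{gathered}
\partial_t\mu+v\cdot\nabla_x\mu-\lambda\nabla\phi\cdot\nabla_v\mu=0,\qquad \Delta\phi=\rho:=\int\mu^2\,dv,\\
\mu|_{t=0}=\mu_0,\qquad \mu|_\Sigma=0,\qquad \phi|_{\partial D}=0,\qquad \phi\to0\ \text{ as }|x|\to\infty .
\end{gathered}\tag{1.1}
$$
A *classical solution* has $\mu\in C^1(Q)\cap C(\overline Q)$ and $\phi(t)\in C^2(D)\cap C(\overline D)$, with $\nabla\phi$ continuous and bounded on $[0,T]\times D$ for every $T$. By continuity, $\mu$ then vanishes on $\overline\Sigma$.

The *asymptotic domain* $D_\infty$ is the interior of the convex cone $\{v:D+v\subset D\}$. It is contained in $D$. For an open convex set $\Omega\subsetneq\mathbb R^3$, let $G_\Omega\le0$ be its Dirichlet Green function and let $d_\Omega=\operatorname{dist}(\cdot,\Omega^c)$. Put $\Gamma_\eta=\{d_{D_\infty}>\eta\}$, a convex set. We use two hypotheses.

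- **(H1)** $|\nabla_x^2G_D(x,y)|\le C\,(|x-y|^{-2}+|x-y|^{-3})$ for $x,y\in D$.
- **(H2)** $D+h\subset D_\infty$ for some $h\in\mathbb R^3$.

**Theorem 1.** *Assume (H1). There is $\varepsilon_0>0$ with the following property. Let $\mu_0\in C^1(\overline D\times\mathbb R^3)$ have bounded gradient, and suppose that*
$$\mu_0=0\ \text{ and }\ \nabla_{x,v}\mu_0=0\ \text{ on }\Sigma,\qquad |\mu_0|\le\varepsilon\langle x\rangle^{-4}\langle v\rangle^{-4},\qquad\varepsilon\le\varepsilon_0 .$$

**(a)** *Problem (1.1) has a unique global classical solution.*

**(b)** *For $t\ge0$ and $x\in D$,*
$$(1+t^2+|x|^2)^{1/2}|\phi(t,x)|+(1+t^2+|x|^2)|\nabla\phi(t,x)|\lesssim\varepsilon^2 .$$

*If (H2) also holds, then:*

**(c)** *There is $\mu_\infty\in L^2\cap L^\infty\cap C^0(\mathbb R^3\times D_\infty)$ such that, for every $\eta>0$,*
$$\sup_{x\in D,\ v\in\Gamma_\eta}\big|\mu(t,x,v)-\mu_\infty\big(x-tv-\lambda(\log t)E_\infty(v),v\big)\big|\to0\quad\text{as }t\to\infty,$$
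*where*
$$E_\infty(a)=\iint_{\mathbb R^3\times D_\infty}\nabla_aG_{D_\infty}(a,w)\,\mu_\infty^2(y,w)\,dy\,dw .$$

**(d)** *For $t\ge0$,*
$$\|\mu(t)\|_{L^2(D\times D_\infty^c)}\lesssim\varepsilon\,\langle t\rangle^{-1/2}\log^4(e+t).$$

*The number $\varepsilon_0$ and the implicit constants depend only on $D$ and $\lambda$.*

### 1.2. Previous results

In the whole space, global existence and decay for small data are due to Bardos and Degond [BD]. Modified scattering was proved by Choi and Kwon [CK], and with the explicit asymptotic dynamics by Ionescu, Pausader, Wang and Widmayer [IPWW]. Flynn, Ouyang, Pausader and Widmayer [FOPW] gave a simple proof; see also [P, B]. In a half-space, regularity was studied by Guo [G] and dispersion by Chae, Ha and Hwang [CHH].

For (1.1), the best known result is the main theorem of Huang, Pausader and Suzuki [HPS, Theorem 1.1], and we know of no other proof of it. It concerns *acceptable* domains. These are the $C^3$ convex domains, with $D_\infty\neq\emptyset$, such that

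- $|\nabla_x^2G_D(x,y)|\lesssim|x-y|^{-3}$, and
- every point of $\partial D$ lies within a fixed distance $L$ of $\partial D_\infty$.

The data satisfy the compatibility conditions of orders zero and one, and
$$\|\langle x\rangle^4\langle v\rangle^4\mu_0\|_\infty+\|\nabla\mu_0\|_\infty\le\varepsilon .$$
The conclusions are (a), (b), (c) with convergence on compact sets, and (d) with the rate $\langle t\rangle^{-1/4}$. Theorem 1 contains this result, as we now check.

*The domain.* Hypothesis (H1) is immediate. For (H2), choose $h$ with $\overline B(h,L)\subset D_\infty$. Then $\partial D+h\subset\overline{D_\infty}+D_\infty=D_\infty$. For $x\in D$, the ray $x-sh$ leaves $D$, since otherwise $D\supset\bigcup_{s>0}(x-sh+D_\infty)=\mathbb R^3$. Hence $x\in\partial D+sh$ for some $s>0$, and $x+h\in D_\infty$.

*The data.* The compatibility conditions say that $\mu_0$ and $v\cdot\nabla_x\mu_0-\lambda\nabla\phi(0)\cdot\nabla_v\mu_0$ vanish on $\Sigma$. By the first, the velocity derivatives and the tangential derivatives of $\mu_0$ vanish there. The second then reads $(\mathbf n\cdot v)\,\partial_{\mathbf n}\mu_0=0$. So $\nabla\mu_0=0$ on $\Sigma$.

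*The constant in (d).* In [HPS] this bound is printed as $\le\varepsilon\langle t\rangle^{-1/4}$. It is deduced there from Corollary 3.3, which carries a constant depending on $D$, and it has to be read with such a constant: dilating $D$ leaves $D_\infty$ unchanged but can delay absorption arbitrarily long. Our (d) implies that bound, and gives constant one for all large $t$.

### 1.3. What is new

The main contribution is the proof. The argument of [HPS] uses a local existence theory, two bootstraps (for moments and for derivatives), a decomposition of the field into scales, gauge and grazing functions, and a Hamiltonian extension of the potential by reflection. It also needs two delicate boundary estimates for $G_D$, proved by a parametrix construction. We replace all of this by three observations.

1. Extended by zero for $y\notin D$, the kernel $\nabla_xG_D(x,y)$ satisfies Coulomb-type bounds in $y$ on all of $\mathbb R^3$. Absorption is therefore invisible in the estimates. One inequality controls the increments of the field in space, in time, and between two flows.
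2. Extend the force by the nearest-point projection onto $\overline D$. The extension need not be a gradient, but its flow preserves volume, and particles that leave $D$ never return.
3. The inverse flow converges in the scattering variables, because a characteristic is determined by its asymptotics. This follows from Osgood's lemma, so no decay of $\nabla^2\phi$ and no long-time bound on $\nabla\mu$ is needed.

The statement also improves. The gradient of $\mu_0$ need not be small, (c) is uniform in $x$, and (d) has a better rate. The class of domains includes the corner $\{x_1,x_2>0\}$, posed as an open problem in [HPS, §1.4], and all uniformly $C^{2,\alpha}$ convex domains satisfying (H2); see Remark 3. We do not treat arbitrary convex domains. Nor do we reprove the derivative bounds of the auxiliary Theorem 1.3 of [HPS], which are not part of their main theorem.

Several ideas are borrowed. The asymptotic domain, the idea of continuing particles past the wall, and the comparison of Green functions by the maximum principle come from [HPS]. Bounding the rescaled field through its time increments, using only moments, is an idea of [FOPW]; Proposition 4 is a Lagrangian version of it. The log-Lipschitz iteration follows Yudovich's theory as presented in [MP]; see [L] for Vlasov–Poisson. Lemma 5 is a relative of Guo's velocity lemma [G]. Scattering is studied through the characteristics in, for example, [P, KW].

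### 1.4. Conventions and textbook facts

Replacing $\mu$ by $|\lambda|^{1/2}\mu$, we assume **$\lambda=-1$**. The force is then $E=\nabla\phi$. We write
$$\ell_t=\log(e+t),\qquad \|g\|_*=\|g\|_{L^1}+\|g\|_{L^\infty},\qquad 
\omega(r)=\begin{cases}r(1-\log r),&0\le r\le1,\\ 1,&r\ge1.\end{cases}$$
The function $\omega$ is nondecreasing and concave, and $\omega(r)\le2\sqrt r$. Besides elementary facts on harmonic functions and ODEs, we use only the following three results.

**Osgood's lemma** [BCD, §3.1]. If $g\ge0$ is bounded, $c\ge0$ is integrable, and $g(t)\le\int_{t_0}^tc(s)\,\omega(g(s))\,ds$ on an interval, then $g=0$ there. The same holds with $\int_t^\infty$ in place of $\int_{t_0}^t$.

**Log-Lipschitz flows** [BCD, §3.1], [MP, Ch. 2]. Let $F$ be bounded and continuous on $[0,T]\times\mathbb R^3$, with $|F(t,x)-F(t,x')|\le C\omega(|x-x'|)$. Then $\dot X=V$, $\dot V=F(t,X)$ has unique solutions, called *characteristics*. The flow $\Phi_t=(X_t,V_t)$ preserves Lebesgue measure. Both $\Phi_t(z)$ and $\Phi_t^{-1}(z)$ are continuous in $(t,z)$. For some $\alpha>0$, $|\Phi_t^{-1}(z)-\Phi_t^{-1}(z')|\le C_T|z-z'|^\alpha$ when $|z-z'|\le1$ and $t\le T$.

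**Interior Schauder estimate** [GT, Theorem 4.6]. Let $u$ be bounded and $\Delta u=g\in C^\alpha$ in $B(x,r)$, with $r\le1$ and $0<\alpha<1$. Then $u$ is $C^{2,\alpha}$ on $B(x,r/2)$, and there
$$|\nabla^2u|+r^\alpha[\nabla^2u]_\alpha\le C_\alpha\big(r^{-2}\|u\|_\infty+\|g\|_{C^\alpha}\big).$$

## 2. Kernels

A function $k$ is *of Coulomb type* on an open convex set $O$, with pole $a\in\mathbb R^3$, if it is locally Lipschitz on $O\setminus\{a\}$ and
$$|k(y)|\lesssim|y-a|^{-2},\qquad|\nabla k(y)|\lesssim|y-a|^{-2}+|y-a|^{-3}.$$
Put $\kappa_\delta(y)=|y|^{-2}\min\{1,\ \delta+\delta/|y|\}$, and note that $\kappa_{N\delta}\le N\kappa_\delta$ for $N\ge1$. Every such $k$ satisfies
$$|k(y)-k(y')|\lesssim\kappa_\delta(y-a)+\kappa_\delta(y'-a)\qquad\text{if }y,y'\in O,\ |y-y'|\le\delta. \tag{2.1}$$
Indeed, if $|y-a|\ge2\delta$, take the better of the size bound and the mean value theorem. Otherwise both points are within $3\delta$ of $a$, and the size bound suffices.

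Splitting the integrals at $|y-a|=\delta$ and $|y-a|=1$ gives, for $g\ge0$,
$$\int|y-a|^{-2}g(y)\,dy\lesssim\|g\|_*,\qquad\int\kappa_\delta(y-a)\,g(y)\,dy\lesssim\omega(\delta)\,\|g\|_* . \tag{2.2}$$

Let $\Omega\subsetneq\mathbb R^3$ be open and convex. Its Green function is symmetric, vanishes continuously at $\partial\Omega$, and satisfies $|G_\Omega|\le(4\pi|x-y|)^{-1}$. For $x\in\Omega$ put $K_\Omega(x,y)=\nabla_xG_\Omega(x,y)$. **We extend $G_\Omega$ and $K_\Omega$ by zero for $y\notin\Omega$.** The following bounds are classical [GW, F]; we include the proof.

**Lemma 2.** *For $x,y\in\Omega$ and $R=|x-y|$, with absolute constants,*
$$|G_\Omega|\lesssim\frac{d_\Omega(x)}{R^2},\qquad |K_\Omega|\lesssim\min\Big\{\frac1{R^2},\frac{d_\Omega(y)}{R^3}\Big\},\qquad|\nabla_yK_\Omega|\lesssim\frac1{R^3},\qquad|\nabla_xK_\Omega|\lesssim\frac1{R^3}+\frac1{d_\Omega(x)R^2}.$$

*Proof.* Let $p\in\Omega$ and $d=d_\Omega(p)$. Let $u$ be harmonic in $\Omega\cap B(p,2r)$, bounded by $M$, and vanish continuously on $\partial\Omega\cap B(p,2r)$. We claim that
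$$|u(p)|\lesssim Md/r,\qquad|\nabla u(p)|\lesssim M/r. \tag{2.3}$$
This is clear if $d\ge r/2$. Otherwise let $q\in\partial\Omega$ be nearest to $p$, and put $\zeta(y)=(y-q)\cdot(p-q)/d$. By convexity, $0<\zeta<r$ on $\Omega\cap B(q,r)$. The function $|y-q|^2+3\zeta(r-\zeta)$ is harmonic and is at least $|y-q|^2$ on that set. The maximum principle gives
$$|u(y)|\le Mr^{-2}\big(|y-q|^2+3\zeta(r-\zeta)\big)\le4M|y-q|/r\quad\text{on }\Omega\cap B(q,r).$$
So $|u|\le8Md/r$ on $B(p,d)$, and the interior gradient estimate proves (2.3).

Take $r=R/4$. Applying (2.3) to $G_\Omega(\cdot,y)$ at $x$ gives the bound on $G_\Omega$ and $|K_\Omega|\lesssim R^{-2}$.

Next, $K_\Omega(x,\cdot)$ is harmonic in $\Omega\setminus\{x\}$. It vanishes at $\partial\Omega$, because the gradient estimate for harmonic functions of one sign gives $|K_\Omega(x,y)|\le C_x|G_\Omega(x,y)|$ for $y$ away from $x$. Applying (2.3) to it at $y$ gives the next two bounds.

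The last bound is the interior gradient estimate for $K_\Omega(\cdot,y)$ on the ball about $x$ of radius $\min\{d_\Omega(x),R/2\}$. ∎

Thus we have three families of kernels of Coulomb type, with uniform constants:

- **(K1)** $K_\Omega(x,\cdot)$ on all of $\mathbb R^3$, with pole $x$;
- **(K2)** $K_\Omega(\cdot,y)$ on $\{d_\Omega>\eta\}$, with pole $y$ and constants depending only on $\eta$;
- **(K3)** $K_D(\cdot,y)$ on $D$, with pole $y$.

The last one is our only use of (H1).

**Remark 3** (examples; not used below). The corner $\{x_1,x_2>0\}$ satisfies (H2) with $h=0$. It satisfies (H1) by the method of images, since every image of $y$ is at least as far from $x$ as $y$ is.

Every convex domain with uniformly $C^{2,\alpha}$ boundary also satisfies (H1). Let $r=c\min\{1,R\}$ with $c$ small. If $d_D(x)\ge r$, use Lemma 2. Otherwise $|G_D(\cdot,y)|\lesssim rR^{-2}$ on $D\cap B(x,10r)$, and the boundary Schauder estimate [GT, Corollary 6.7] gives $|\nabla_x^2G_D|\lesssim r^{-1}R^{-2}$. So Theorem 1 applies to the convex regions bounded by hyperbolic cylinders and hyperboloids of any opening.

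## 3. The main estimate

Extend $\mu_0$ by zero to $\mathbb R^6$. Label particles by their initial data $z=(x_0,v_0)$, and let $dm=\mu_0^2(z)\,dz$. Call a continuous field $F$ on $[0,\infty)\times\mathbb R^3$ *admissible* if
$$|F(t,x)|\le(1+t)^{-2},\qquad|F(t,x)-F(t,x')|\le\omega(|x-x'|).$$
Fix such an $F$, with flow $\Phi_t=(X_t,V_t)$. Since $\frac d{dt}(X_t-tV_t)=-tF(t,X_t)$,
$$|V_t-v_0|\le1,\qquad|X_t-tV_t-x_0|\le\ell_t. \tag{3.1}$$
Hence the function $\mu(t):=\mu_0\circ\Phi_t^{-1}$, defined on all of $\mathbb R^6$, satisfies
$$|\mu(t,x,v)|\lesssim\varepsilon\,\ell_t^4\,\langle x-tv\rangle^{-4}\langle v\rangle^{-4}. \tag{3.2}$$

Put $\tau=\max\{1,t\}$ and $A_t=X_t/\tau$. Then $|A_t|\lesssim\langle z\rangle$. For $t\ge1$ we have $\dot A_t=-(X_t-tV_t)/t^2$, so
$$|A_{t'}-A_t|\lesssim\langle z\rangle\,\ell_t/t\qquad(1\le t\le t'). \tag{3.3}$$
In particular $A_\infty:=\lim A_t=\lim V_t$ exists.

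Let $g_t$ be the density of the image of $\langle z\rangle^3dm$ under $A_t$. We have $\langle z\rangle^3\mu_0^2\le\varepsilon^2\langle x_0\rangle^{-5}\langle v_0\rangle^{-5}$, and $\Phi_t$ preserves volume. So (3.1) gives
$$\|g_t\|_{L^1}\lesssim\varepsilon^2,\qquad g_t(a)\lesssim\varepsilon^2\ell_t^5\,\tau^3\!\int\langle\tau a-tv\rangle^{-5}\langle v\rangle^{-5}dv\lesssim\varepsilon^2\ell_t^5. \tag{3.4}$$

The logarithmic loss in (3.4) is harmless, because $A_t$ moves very little between times $t$ and $2t$.

**Proposition 4.** *If $k$ is of Coulomb type on $\mathbb R^3$, then*
$$\int|k(A_{t'})-k(A_t)|\,\langle z\rangle^2dm\lesssim\varepsilon^2\ell_t^7/t\qquad(1\le t\le t'\le\infty). \tag{3.5}$$
*Moreover, for all $t\ge0$ and $x\in\mathbb R^3$,*
$$\int\frac{dm}{|x-X_t|^2}\lesssim\frac{\varepsilon^2}{1+t^2+|x|^2}. \tag{3.6}$$

*Proof.* Let $a$ be the pole of $k$ and let $\delta=\ell_t/t$. By (2.1) and (3.3),
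$$|k(A_{t'})-k(A_t)|\lesssim\langle z\rangle\big(\kappa_\delta(A_t-a)+\kappa_\delta(A_{t'}-a)\big).$$
For $t'\le2t$, (2.2) and (3.4) therefore bound the left side of (3.5) by a constant times
$$\int\kappa_\delta(y-a)\,(g_t+g_{t'})\,dy\lesssim\varepsilon^2\ell_t^5\,\omega(\ell_t/t)\lesssim\varepsilon^2\ell_t^7/t .$$
Summing over dyadic time intervals proves (3.5) for all finite $t'$.

Apply this to $k=|\cdot-a|^{-2}$, starting from time $1$. For $t\le1$ use (2.2) and (3.4) directly. We obtain
$$\int|A_t-a|^{-2}\langle z\rangle^2dm\lesssim\varepsilon^2\qquad(t\ge0,\ a\in\mathbb R^3). \tag{3.7}$$
By Fatou's lemma this also holds for $t=\infty$. So $A_\infty\ne a$ for $m$-almost every $z$, and Fatou's lemma now gives (3.5) for $t'=\infty$.

Finally, $\langle a\rangle^2\lesssim\langle z\rangle^2+|A_t-a|^2$. So (3.7) gives $\int|A_t-a|^{-2}dm\lesssim\varepsilon^2\langle a\rangle^{-2}$. Taking $a=x/\tau$ proves (3.6). ∎

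## 4. Construction of the field and proof of (b)

For admissible $F$ and $x\in D$, put
$$\phi_F(t,x)=\int G_D(x,X_t)\,dm,\qquad E_F(t,x)=\nabla\phi_F(t,x)=\int K_D(x,X_t)\,dm .$$
Thus $\phi_F(t)$ is the Green potential of the restriction to $D$ of $\rho(t)=\int\mu^2dv$. It is nonpositive, and it vanishes at $\partial D$ by Lemma 2. By (3.6), together with the Cauchy–Schwarz inequality for $\phi_F$,
$$(1+t^2+|x|^2)^{1/2}|\phi_F|+(1+t^2+|x|^2)|E_F|\lesssim\varepsilon^2. \tag{4.1}$$

By (3.4), the image of $\langle z\rangle^3dm$ under $X_t$ has a density with $\|\cdot\|_*\lesssim\varepsilon^2$, uniformly in $t$. Let $F'$ be another admissible field, with characteristics $X'_t$. Then (2.1) and (2.2) give
$$|E_F(t,x)-E_F(t,x')|\lesssim\varepsilon^2\omega(|x-x'|), \tag{4.2}$$
$$|E_F(t,x)-E_{F'}(t,x)|\lesssim\varepsilon^2\omega(\|X_t-X_t'\|_\infty), \tag{4.3}$$
$$|E_F(t,x)-E_F(t',x)|\lesssim\varepsilon^2\omega(|t-t'|). \tag{4.4}$$
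Here (4.2) uses (K3) and the other two use (K1). For (4.4) we also used $|X_t-X_{t'}|\lesssim\langle z\rangle|t-t'|$. In particular $E_F$ extends continuously to $[0,\infty)\times\overline D$.

Let $\pi:\mathbb R^3\to\overline D$ be the nearest-point projection, which is $1$-Lipschitz. Define
$$\mathcal TF(t,x)=E_F(t,\pi x).$$
By (4.1)–(4.4), we can fix $\varepsilon_0\le1$ so that $\mathcal TF$ is admissible and
$$\|\mathcal TF(t)-\mathcal TF'(t)\|_\infty\le\omega(\|X_t-X_t'\|_\infty). \tag{4.5}$$

Let $F^0=0$ and $F^{j+1}=\mathcal TF^j$, with characteristics $X^j_t$. The functions $\delta_N(t)=\sup_{i,j\ge N}\|X^i_t-X^j_t\|_\infty$ vanish at $t=0$, are $2$-Lipschitz, and decrease with $N$. Admissibility and (4.5) give
$$\delta_{N+1}(t)\le2\int_0^t(t-s)\,\omega(\delta_N(s))\,ds .$$
By Osgood's lemma their limit is zero, and the convergence is locally uniform in $t$. By (4.5), $F^j$ converges uniformly on each $[0,T]\times\mathbb R^3$ to an admissible field $F$. The $X^j$ converge to its characteristics, and $\mathcal TF=F$.

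From now on $F$ is this fixed point, and $\phi=\phi_F$, $E=E_F$, $\mu(t)=\mu_0\circ\Phi_t^{-1}$. Estimate (4.1) is assertion (b).

## 5. Particles do not return

**Lemma 5.** *Suppose that $\phi\le0$ vanishes on $\partial D$. Suppose also that $E=\nabla\phi$ is bounded and continuous on $[0,t]\times\overline D$, with $|E(s,x)-E(s,x')|\le C\omega(|x-x'|)$. Let $(X,V)$ be a characteristic of $F(s,x)=E(s,\pi x)$ with $X(t)\in D$.*

*Then $X$ meets $\partial D$ at most once during $[0,t]$. If it does so at time $s_0$, then $(X,V)(s_0)\in\Sigma$, $X(s)\notin\overline D$ for $s<s_0$, and $X(s)\in D$ for $s_0<s\le t$.*

*Proof.* Call $(p,n)$ a *supporting pair* if $p\in\partial D$, $|n|=1$, and $n\cdot(x-p)>0$ on $D$. For such a pair,
$$n\cdot E(s,p)\le0 .$$
Indeed, from a point $x\in D$ near $p$, moving in the direction $-n$ reaches $\partial D$ within distance $|x-p|$. If $n\cdot E(s,p)$ were positive, integrating along this segment would give $\phi(s,x)>0$.

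Let $b$ be the signed distance to $\partial D$, positive in $D$. Then $b(x)$ is the minimum of $n\cdot(x-p)$ over supporting pairs, so $b$ is concave. The minimum is attained at a pair in which $p$ is a nearest boundary point to $x$. For that pair $|\pi x-p|=b_+(x)$, and so
$$n\cdot F(s,x)\le C\omega(b_+(x)).$$

Put $\beta(s)=b(X(s))$. At each time $s$, $\beta$ is touched from above by a $C^2$ function $n\cdot(X(\cdot)-p)$ whose second derivative at $s$ is at most $C\omega(\beta_+(s))$. Hence, for any $s_0$, the function
$$\gamma(s)=\beta(s)-C\int_{s_0}^s(s-r)\,\omega(\beta_+(r))\,dr$$
is concave. (For $\theta>0$, $\gamma-\theta s^2$ minus an affine function cannot have an interior local minimum.)

Now let $\beta(s_0)=0$, and consider the concave function $f(r)=b(X(s_0)+rV(s_0))$. Its one-sided derivatives at $0$ equal those of $\beta$ at $s_0$.

Suppose $(X,V)(s_0)\notin\Sigma$. Then $f\le0$ for $r>0$, so $\gamma(s_0)=0$ and $\gamma'(s_0+)\le0$. By concavity $\gamma\le0$ on $[s_0,t]$, and therefore $\beta_+(s)\le Ct\int_{s_0}^s\omega(\beta_+)$. Osgood's lemma gives $\beta(t)\le0$, contradicting $X(t)\in D$.

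So $(X,V)(s_0)\in\Sigma$. Then $f(r)>0$ for some $r>0$, and both one-sided derivatives of $f$ at $0$ are positive. Thus $\beta$ crosses each of its zeros strictly upwards, and it has at most one zero. ∎

## 6. Proof of (a)

Write $Z(t,x,v)=\Phi_t^{-1}(x,v)$, so that $\mu=\mu_0\circ Z$. Let
$$U=\{q\in Q:Z(q)\in D\times\mathbb R^3\},$$
and let $\partial U$ be its boundary relative to $Q$. By Lemma 5, $Z(Q)$ meets $\partial D\times\mathbb R^3$ only in $\Sigma$. Hence $\mu=0$ on $Q\setminus U$, and $Z(\partial U)\subset\Sigma$.

**Continuity and the boundary condition.** For $q,q'\in Q$,
$$|\mu(q)-\mu(q')|\le\|\nabla\mu_0\|_{L^\infty(D\times\mathbb R^3)}\,\operatorname{diam}Z([q,q']). \tag{6.1}$$
This is clear if both points, or neither, lie in $U$. If only $q$ does, replace $q'$ by a point of $\partial U$ on the segment $[q,q']$. Since $Z$ is uniformly continuous on bounded sets, $\mu|_Q$ extends continuously to $\overline Q$.

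Let $t>0$ and $(x,v)\in\Sigma$. The characteristic through $(t,x,v)$ is in $D$ just after time $t$, so by Lemma 5 it started outside $\overline D$. Hence $\mu=0$ near $(t,x,v)$. This is the boundary condition.

**Regularity of the field.** By (6.1), $\mu(t)$ is Hölder continuous on $D\times\mathbb R^3$, uniformly for $t\le T$. Since $|\mu|\le C_T\langle v\rangle^{-4}$ by (3.2), the same holds for $\rho(t)$ on $D$.

Fix $x\in D$ and $r=\min\{1,d_D(x)\}$. By (4.2), $\phi(t)$ differs from its first-order Taylor polynomial at $x$ by $O(r\omega(r))$ on $B(x,r)$. The interior Schauder estimate, applied to this difference, gives $\phi(t)\in C^2(D)$ and
$$|\nabla E(t,x)|\le C_T\big(1+\log_+(1/d_D(x))\big)\qquad(t\le T). \tag{6.2}$$
It also shows that the functions $\nabla E(t,\cdot)$, $t\le T$, are locally equicontinuous. Since $E$ is continuous, $\nabla E$ is continuous on $[0,\infty)\times D$.

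**Regularity of $\mu$.** By Lemma 5, backward characteristics from points of $U$ stay in $D$. So $Z$ and $\mu$ are $C^1$ on $U$. We claim that $\nabla_{t,x,v}\mu(q)\to0$ as $q\in U$ tends to a point $q_*\in\partial U$.

Let $(x_*,v_*)=Z(q_*)\in\Sigma$, and choose $s_1>0$ with $x_*+s_1v_*\in D$. Write the characteristic through $q=(t,x,v)$ as $X(s)=x_0+s\bar v(s)$, where $x_0\in D$ and $\bar v(s)$ is the mean velocity on $[0,s]$. For $q$ near $q_*$ and $s$ small, $x_0+s_1\bar v(s)$ is near $x_*+s_1v_*$. Concavity of $d_D$ on $D$ then gives
$$d_D(X(s))\ge\frac s{s_1}\,d_D\big(x_0+s_1\bar v(s)\big)\ge cs .$$
For the remaining $s\le t$ we have $d_D(X(s))\ge c$, because the characteristic through $q_*$ lies in $D$ at all positive times up to that of $q_*$. Here $c>0$ is independent of $q$ near $q_*$.

By (6.2), $\int_0^t|\nabla E(s,X(s))|\,ds$ therefore stays bounded as $q\to q_*$. Gronwall's inequality for the variational equation bounds $\nabla_{x,v}Z(q)$, and hence also $\partial_tZ=-(v\cdot\nabla_x+E\cdot\nabla_v)Z$. Since $\nabla\mu_0(Z(q))\to0$, the claim follows.

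Apply the mean value theorem between $q$ and the first point of $\partial U$ on $[q,q_*]$. It gives $\mu(q)=o(|q-q_*|)$. So $\mu\in C^1(Q)$, with zero gradient off $U$. Since $\mu$ is constant along characteristics, it is a classical solution of (1.1).

**Uniqueness.** Let $(\mu',\phi')$ be any classical solution with the same data, and fix $T$. From a point of $Q$ with $t\le T$, follow backwards a characteristic of the bounded continuous field $E'=\nabla\phi'$. One exists by Peano's theorem, and $\mu'$ is constant along it. Either it reaches time $0$ inside $D$, or it reaches the wall at a time $s_0\ge0$. In the second case $\mu'=0$ along it. Indeed, $\big(X(s_0),\frac{X(s)-X(s_0)}{s-s_0}\big)\in\Sigma$ for $s>s_0$, so the endpoint lies in $\overline\Sigma$.

It follows that $\mu'$ satisfies (3.2) with a constant $C_T$, so $\|\rho'(t)\|_*\le C_T$. By the maximum principle, $\phi'$ is the Green potential of $\rho'$. Hence $\phi'\le0$, and $E'$ satisfies (4.2) with a constant $C_T$.

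So Lemma 5 applies to $F'(t,x)=E'(t,\pi x)$. Let $\Phi'_t=(X'_t,V'_t)$ be its flow. Then $\mu'(t)=\mu_0\circ(\Phi_t')^{-1}$ on $D\times\mathbb R^3$, since both sides vanish when the backward characteristic meets the wall. Thus $E'=\int K_D(\cdot,X'_t)\,dm$.

Since $F'$ is bounded, the image of $m$ under $X'_t$ has a density with $\|\cdot\|_*\le C_T$. So (4.3) holds with a constant $C_T$, and $\delta(t)=\|X_t-X'_t\|_\infty$ satisfies $\delta(t)\le C_T\int_0^t\omega(\delta)$. By Osgood's lemma $\delta=0$, and so $\mu'=\mu$. ∎

## 7. Asymptotics

Assume (H2) from now on.

### 7.1. Proof of (d)

For $t\le1$ the bound follows from (3.2), so let $t\ge1$. For $p\in\mathbb R^3$, put $S_p=\{v\notin D_\infty:v+p\in D_\infty\}$. By convexity, $S_p$ meets each line parallel to $p$ in a set of length at most $|p|$. Hence $\int_{S_p}\langle v\rangle^{-8}dv\lesssim|p|$.

Let $x\in D$, $v\notin D_\infty$ and $y=x-tv$. Then $v+(y+h)/t=(x+h)/t\in D_\infty$, so $v\in S_{(y+h)/t}$. By (3.2),
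$$\iint_{D\times D_\infty^c}\mu^2\,dx\,dv\lesssim\varepsilon^2\ell_t^8\int\langle y\rangle^{-8}\,\frac{|y+h|}t\,dy\lesssim\frac{\varepsilon^2\ell_t^8}t .$$
This proves (d). ∎

### 7.2. The limit of the field

In the rest of the paper, constants may depend on $\eta$. For $a\in D_\infty$ define
$$E_\infty(a)=\int K_{D_\infty}(a,A_\infty)\,dm. \tag{7.1}$$
By (3.7) at $t=\infty$, the integral converges absolutely and $E_\infty$ is bounded. We identify it with the field of Theorem 1 at the end.

**Lemma 6.** *For $t\ge1$ and $a,a'\in\Gamma_\eta$,*
$$t^2|E(t,ta)-E(t,ta')|\lesssim\ell_t^5\,\omega(|a-a'|), \tag{7.2}$$
$$|t^2E(t,ta)-E_\infty(a)|\lesssim\ell_t^7/t. \tag{7.3}$$
*Consequently $E_\infty$ is continuous on $D_\infty$, and*
$$|t^2F(t,x)-E_\infty(w)|\lesssim t^{-1/3}\langle x-tw\rangle^{1/2}\qquad(x\in\mathbb R^3,\ w\in\Gamma_{2\eta}). \tag{7.4}$$

*Proof.* Let $D_t=t^{-1}D\supset D_\infty$. By scaling, $t^2E(t,ta)=\int K_{D_t}(a,A_t)\,dm$. So (7.2) follows from (K2), (2.1), (2.2) and (3.4).

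By (K1) and (3.5), $\int K_{D_\infty}(a,A_t)\,dm=E_\infty(a)+O(\ell_t^7/t)$. For (7.3) it therefore suffices to show that
$$H(w):=K_{D_t}(a,w)-K_{D_\infty}(a,w)=O(1/t)\quad\text{uniformly in }w\in\mathbb R^3.$$
If $w\notin D_\infty$, then $w-h/t\notin D_t$ by (H2), so $d_{D_t}(w)\le|h|/t$. Lemma 2 gives $|H(w)|\lesssim|h|\,t^{-1}\eta^{-3}$. In $D_\infty$, $H$ is harmonic because the singularities at $a$ cancel. It is continuous up to $\partial D_\infty$ and tends to zero at infinity. The maximum principle extends the bound to $D_\infty$.

If $|x-tw|<\eta t$, then $x/t\in\Gamma_\eta$, and (7.4) follows from (7.2), (7.3) and $\omega(r)\le2\sqrt r$. Otherwise the right side of (7.4) is bounded below, while the left side is bounded. ∎

### 7.3. Proof of (c)

For $T\ge1$ and $(y,w)\in\mathbb R^3\times D_\infty$, put
$$W_T(y,w)=\Phi_T^{-1}\big(y+Tw-(\log T)E_\infty(w),\,w\big),\qquad\sigma_T=\mu_0\circ W_T .$$
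Thus $\sigma_T(y,w)=\mu(T,y+Tw-(\log T)E_\infty(w),w)$. We show that $\sigma_T$ converges uniformly on $\mathbb R^3\times\Gamma_{2\eta}$ for every $\eta>0$.

**Step 1: bounds independent of $T$.** Let $w\in\Gamma_{2\eta}$, and let $\xi(t)$ be the position of the characteristic with initial datum $W_T(y,w)$. For $1\le t\le T$ set
$$u(t)=\xi(t)-y-tw+(1+\log t-t/T)\,E_\infty(w).$$
Then $u(T)=\dot u(T)=0$ and $\ddot u=F(t,\xi)-t^{-2}E_\infty(w)$.

Let $M=\max_{[1,T]}|u|$. Since $\langle\xi-tw\rangle\lesssim\ell_t(\langle y\rangle+M)$, estimate (7.4) gives
$$|\ddot u(t)|\lesssim t^{-9/4}(\langle y\rangle+M)^{1/2}.$$
Integrating twice from $T$ gives $M\lesssim(\langle y\rangle+M)^{1/2}$. Hence $M\lesssim\langle y\rangle^{1/2}$, and
$$|u(t)|+t|\dot u(t)|\lesssim\langle y\rangle^{1/2}\,t^{-1/4}\qquad(1\le t\le T). \tag{7.5}$$

By admissibility, $|\dot\xi-w|\le1$ at all times. Together with (7.5) at $t=1$, this gives
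$$|\xi(0)-y|\lesssim\langle y\rangle^{1/2},\qquad|\dot\xi(0)-w|\le1. \tag{7.6}$$
So $\langle y\rangle\lesssim\langle\xi(0)\rangle$ and $\langle w\rangle\lesssim\langle\dot\xi(0)\rangle$. Therefore
$$|\sigma_T(y,w)|\lesssim\langle y\rangle^{-4}\langle w\rangle^{-4}\quad\text{on }\mathbb R^3\times\Gamma_{2\eta}. \tag{7.7}$$

**Step 2: convergence of $W_T$.** Let $T_j\to\infty$ and $(y_j,w_j)\to(y,w)\in\mathbb R^3\times D_\infty$. Choose $\eta$ with $w\in\Gamma_{2\eta}$. By (7.6), the sequence $W_{T_j}(y_j,w_j)$ is bounded. By (7.5) and the continuity of $\Phi_t$ and $E_\infty$, each of its limit points is the initial datum of a characteristic with
$$\xi(t)=y+tw-(1+\log t)E_\infty(w)+o(1),\qquad\dot\xi(t)=w+o(1)\qquad(t\to\infty). \tag{7.8}$$

There is at most one such characteristic. Suppose $\xi$ and $\xi'$ both satisfy (7.8), and let $r=|\xi-\xi'|$. For large $t$ we have $r\le1$ and $\xi/t,\ \xi'/t\in\Gamma_\eta$. Integrate twice from infinity, and use (7.2) together with $\omega(r/s)\le s^{-1}(1+\log s)\,\omega(r)$. This gives
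$$r(t)\lesssim\int_t^\infty s^{-1}\ell_s^5\,\omega\big(r(s)/s\big)\,ds\lesssim\int_t^\infty s^{-2}\ell_s^6\,\omega(r(s))\,ds .$$
By Osgood's lemma, $\xi=\xi'$ for large $t$, hence for all $t$.

So $W_{T_j}(y_j,w_j)$ converges to a point $W(y,w)$ that depends only on $(y,w)$.

**Step 3: convergence of $\sigma_T$.** Define $\mu_\infty=\mu_0\circ W$, a bounded function. The characteristic (7.8) lies in $D_\infty\subset D$ for large $t$. By Lemma 5, $W(y,w)$ lies either off $\partial D\times\mathbb R^3$ or in $\Sigma$. In both cases the zero extension of $\mu_0$ is continuous at $W(y,w)$.

Thus $\sigma_{T_j}(y_j,w_j)\to\mu_\infty(y,w)$ for all sequences as in Step 2. Equivalently, $\mu_\infty$ is continuous and $\sigma_T\to\mu_\infty$ locally uniformly on $\mathbb R^3\times D_\infty$. By (7.7), the convergence is uniform on each $\mathbb R^3\times\Gamma_{2\eta}$. Substituting $y=x-Tw+(\log T)E_\infty(w)$ gives the limit in (c).

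**Step 4: identification of $E_\infty$.** Let $\psi\in C_c(D_\infty)$. Since $\Phi_T$ preserves volume, a translation in $x$ gives
$$\int\psi(V_T)\,dm=\iint\psi(w)\,\sigma_T^2(y,w)\,dy\,dw .$$
Let $T\to\infty$, using $V_T\to A_\infty$, (7.7) and dominated convergence. We find that, on $D_\infty$, the image of $m$ under $A_\infty$ has density $\int\mu_\infty^2(y,\cdot)\,dy$. In particular $\|\mu_\infty\|_{L^2}\le\|\mu_0\|_{L^2}$. Since $K_{D_\infty}(a,\cdot)$ vanishes outside $D_\infty$, formula (7.1) becomes
$$E_\infty(a)=\iint_{\mathbb R^3\times D_\infty}\nabla_aG_{D_\infty}(a,w)\,\mu_\infty^2(y,w)\,dy\,dw .$$
This proves (c) and completes the proof of Theorem 1. ∎
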